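# Efficient and affine equivariant independent component analysis for tensor-valued data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit theory of the tensorial independent component methods TFOBI and TJADE requires eighth moments, conditions on kurtoses and orthogonal mixing. We propose *tensor adaptive blind identification* (TABI), an affine equivariant estimator that needs none of these. It is asymptotically normal for all nonsingular mixing matrices and all independent components with finite variances for which the model is identifiable. The components need not have densities or equal variances. We give the limiting covariance matrix in closed form and prove that no regular estimator has a smaller one, even if the component distributions are known. TABI is therefore never less efficient than TFOBI or TJADE, and its advantage can grow linearly with the size of the tensor.

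## 1. Introduction

### 1.1. Review of independent component analysis for tensor-valued data

Virta, Li, Nordhausen and Oja [1] introduced the model

$$X=\mu+Z\odot_1\Omega_1\cdots\odot_r\Omega_r, \tag{1}$$

where $Z\in\mathbb R^{p_1\times\cdots\times p_r}$ has independent standardized components and the nonsingular matrix $\Omega_m$ acts on the $m$th mode. They estimate the matrices $\Omega_m^{-1}$ by tensor fourth order blind identification (TFOBI). Their main result [1, Theorem 6.3.1] gives its limiting distribution under three restrictions: eighth moments exist, the faces of $Z$ in each mode have distinct mean kurtoses, and the mixing is orthogonal.

TJADE [2] weakens the second restriction: in each mode, at most one face may have zero mean excess kurtosis. The faster $k$-TJADE [3] has the same limiting distribution, which is the best one we know of for model (1). The first and third restrictions remain, and no efficiency bound appears to be available.

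These methods are only orthogonally equivariant. It was conjectured in [1] that affine equivariant $m$-mode covariance functionals do not exist, and [3] restates the conjecture for tensorial independent component analysis as a whole. The Gaussian maximum likelihood estimate of a Kronecker covariance matrix is equivariant up to scalar factors, see e.g. [4], so equivariance by itself is not the main difficulty.

### 1.2. Review of efficient methods for vector-valued data

For $r=1$ the efficient score was found by Amari and Cardoso [5]. The closest result to ours is due to Chen and Bickel [6], whose estimator attains the information bound. They assume finite Fisher information, bounded densities with bounded derivatives, tail conditions, and bounds on the third derivatives of the scores. The rank-based estimators of [7, 8] are efficient at correctly specified reference densities.

Applying these methods to the vectorized tensor does not solve our problem. Most components of $Z$ may be Gaussian, and the vector model is then not identifiable.

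### 1.3. Efficient independent component analysis for tensor-valued data

In the model of [1], let $\bar J_k\in[1,\infty]$ be the mean Fisher information over the $k$th $m$-mode face, and let $\rho_m$ be the number of components in a face. We show that, with no further assumptions, the $(k,k')$ element of the normalized TABI estimate has limiting variance

$$\frac{1}{\rho_m\,(\bar J_k-1/\bar J_{k'})}, \tag{2}$$

and that this value cannot be improved. We prove both statements in a larger model with arbitrary component variances, under a condition that is necessary and sufficient for identifiability. Already for $r=1$, this removes the smoothness, tail and finite-information conditions of [6] for the unmixing matrix taken up to row scaling.

Several ingredients are borrowed.

- The initial criterion is a characteristic function, or kernel, measure of dependence [9, 10]. For vectors such criteria were analysed in [11].
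- The second step is Le Cam's one-step correction. Scores are estimated through integration by parts [12] in a kernel space [13]. See [14] for regularized continua of moment conditions and [15] for a recent use of characteristic functions to learn scores in FastICA.
- The aim of adapting to every distribution goes back to Stone's location estimator [16].

Sections 2 and 3 set up the notation and the model, and Section 4 defines the method. Section 5 contains the limit theorem, the matching lower bound and the comparison with earlier methods. Section 6 concludes.

## 2. Notation

### 2.1. Tensors and sets of matrices

Components of a tensor are indexed by $i=(i_1,\dots,i_r)$, and $x=\mathrm{vec}(X)$, $z=\mathrm{vec}(Z)$. For a tuple $A=(A_1,\dots,A_r)$ put $A_\otimes=A_r\otimes\cdots\otimes A_1$, so that (1) reads $x=\mathrm{vec}(\mu)+\Omega_\otimes z$. When a mode $m$ is fixed, we write $i=(k,l)$, where $k=i_m$ labels the face and $l$ runs through the $\rho_m=\prod_{s\ne m}p_s$ values of the other indices. We then often drop $m$ from the notation.

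Let $\mathcal C$ be the set of square matrices with exactly one nonzero element in each row and column. For nonsingular $A$, let $N(A)$ be the matrix closest to $I$ among the finitely many matrices $PA$, $P\in\mathcal C$, with unit diagonal. Ties are broken lexicographically. Then $N(PA)=N(A)$, and $N(A)=\mathrm{diag}(A)^{-1}A$ for $A$ near $I$. The *gain* of an unmixing estimate $\hat\Gamma_m$ is

$$N(\hat\Gamma_m\Omega_m)=(\hat\gamma_{kk'}).$$

The average over the $n$ i.i.d. observations is denoted by $\mathbb E_n$. All dimensions are fixed.

### 2.2. Scores and Fisher information

Let $u$ have mean zero and finite positive variance. If $u$ has a density $f$ that is absolutely continuous on $\mathbb R$, put $\varphi=-f'/f$ and $J=\mathrm E\varphi(u)^2$. Otherwise put $J=\infty$.

We use the following standard facts [19]. If $J<\infty$, then $\mathrm E\varphi(u)=0$, $\mathrm E\,u\varphi(u)=1$, and $\sqrt f$ has the $L^2$-derivative $-\varphi\sqrt f/2$. In all cases $J\,\mathrm{var}(u)\ge1$, with equality only for Gaussian $u$.

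### 2.3. Kernel moments

Let $\mathcal H$ be the real space $L^2$ of the standard normal law, and define $b:\mathbb R\to\mathcal H$ by

$$b(s)(t)=\cos(ts)+\sin(ts).$$

Then $\langle b(s),b(s')\rangle=e^{-(s-s')^2/2}$. The map $b$ is twice continuously differentiable, with $\|b\|=\|b'\|=1$ and $\|b''\|=\sqrt3$.

The cross-covariance $\mathrm{cov}\{b(u),b(u')\}\in\mathcal H\otimes\mathcal H$ vanishes if and only if the joint characteristic function of $(u,u')$ factorizes, that is, if and only if $u$ and $u'$ are independent. The *kernel moments* of $u$ are

$$C=\mathrm{cov}\{b(u)\},\qquad \alpha=\mathrm E\,b'(u),\qquad \eta=\mathrm E\,u\,b(u),$$

where $C$ is viewed as an operator on $\mathcal H$. Recall that the mean of $n$ i.i.d. Hilbert space valued variables with finite second moment is within $O_P(n^{-1/2})$ of its expectation.

## 3. Independent component model

### 3.1. Identifiability

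We consider model (1) under the following assumptions.

**Assumption 1.** The components $z_i$ are independent, with $\mathrm Ez_i=0$ and $\sigma_i^2=\mathrm{var}(z_i)\in(0,\infty)$.

**Assumption 2.** No mode has two faces $k\ne k'$ that both consist of Gaussian components and for which $\sigma_{k'l}/\sigma_{kl}$ is constant in $l$.

When all $\sigma_i=1$, this is exactly the model of [1]. The next theorem combines the Darmois–Skitovich argument of [17] with identification by non-proportional variances, as in [18].

**Theorem 3.1.1.** *Under Assumption 1, Assumption 2 is equivalent to the following property: if $G_1,\dots,G_r$ have no zero rows and $G_\otimes z$ has pairwise independent components, then every $G_m\in\mathcal C$.*

*Proof.* Suppose Assumption 2 fails, with $\sigma_{k'l}=c\,\sigma_{kl}$. Replacing $(z_{kl},z_{k'l})$ by $(cz_{kl}+z_{k'l},\,cz_{kl}-z_{k'l})$ for all $l$ preserves independence, so the property fails.

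Conversely, let Assumption 2 hold. The covariance matrix of $G_\otimes z$ is diagonal with positive diagonal, so all $G_m$ are nonsingular. Fix $m$ and flatten $G_\otimes z$ to $Y=GZ_{(m)}B^\top$, where $G=G_m$ and $B$ is nonsingular. The cross-covariance of rows $s\ne s'$ of $Y$ is

$$B\,\mathrm{diag}_l\Big(\sum_k g_{sk}g_{s'k}\sigma_{kl}^2\Big)B^\top=0 .$$

Hence, with $\Sigma_l=\mathrm{diag}_k(\sigma^2_{kl})$, each $D_l=G\Sigma_lG^\top$ is diagonal. The matrix $U=D_1^{-1/2}G\Sigma_1^{1/2}$ is therefore orthogonal, and $U\Sigma_l\Sigma_1^{-1}=D_lD_1^{-1}U$.

Suppose that a row of $U$ has nonzero elements in columns $k\neq k'$. The last identity shows that $\sigma_{k'l}/\sigma_{kl}$ is constant in $l$. Since $U$ is orthogonal, each of these two columns contains a second nonzero element. As $B$ has no zero column, every $z_{kl}$ and every $z_{k'l}$ then enters two independent components of $Y$ with nonzero coefficients. By the Darmois–Skitovich theorem all these variables are Gaussian, contradicting Assumption 2. Thus $G\in\mathcal C$. ∎

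### 3.2. Information matrices

Let $\varphi_i$ and $J_i$ be the score and the Fisher information of $z_i$. For a mode $m$ and $k\ne k'$ define

$$a_{kk'}=\sum_l J_{kl}\,\sigma^2_{k'l}\in(0,\infty],\qquad \xi_{kk'}=\sum_l\varphi_{kl}(z_{kl})\,z_{k'l},$$

with $\xi_{kk'}=0$ if $a_{kk'}=\infty$. Put $c_l=\sigma_{k'l}^2/\sigma_{kl}^2$. Then

$$a_{kk'}a_{k'k}\ge\sum_lc_l\sum_lc_l^{-1}\ge\rho_m^2 .$$

Equality holds throughout only if both faces are Gaussian and $c_l$ is constant. So Assumption 2 gives $a_{kk'}a_{k'k}>\rho_m^2$, and we may define

$$V_{kk'}=\begin{pmatrix}a_{kk'}&\rho_m\\ \rho_m&a_{k'k}\end{pmatrix}^{-1}.$$

If either diagonal element is infinite, we put $V_{kk'}=\mathrm{diag}(1/a_{kk'},1/a_{k'k})$, with $1/\infty=0$. Let $V$ be the block diagonal matrix formed by the $V_{kk'}$ over all modes and all $k<k'$.

Each term of $\xi_{kk'}$ is a product of two independent centered factors. Terms built on different pairs of components are therefore uncorrelated. It follows that $\mathrm{var}(\xi_{kk'})=a_{kk'}$ when this is finite, and $\mathrm{cov}(\xi_{kk'},\xi_{k'k})=\rho_m$ when both $a_{kk'}$ and $a_{k'k}$ are finite. All other covariances, within and between modes, vanish.

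## 4. Tensor adaptive blind identification

### 4.1. Initial separation

For a tuple $\Gamma$ of square matrices without zero rows, define

$$\tilde x=\Gamma_\otimes(x-\mathbb E_nx),\qquad s_i=\mathbb E_n|\tilde x_i|,\qquad y_i=\tilde x_i/s_i .$$

All $s_i$ are positive if the sample covariance matrix of $x$ is nonsingular, an event whose probability tends to one. Let $\hat K_{ij}$ be the sample cross-covariance of $b(y_i)$ and $b(y_j)$. The initial estimate $\tilde\Gamma$ is any minimizer of

$$Q_n(\Gamma)=\sum_{i\ne j}\|\hat K_{ij}\|^2 .$$

The criterion is continuous and unchanged under $\Gamma_m\mapsto P_m\Gamma_m$, $P_m\in\mathcal C$. It therefore attains its minimum on the compact set of tuples with rows of unit length.

### 4.2. Scoring

Compute $s_i$, $y_i$ and $\hat K_{ij}$ at $\tilde\Gamma$, and let $\hat C_i,\hat\alpha_i,\hat\eta_i$ be the sample kernel moments of $y_i$. For $\lambda>0$ put

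$$\hat g_i=(\hat C_i+\lambda)^{-1}\hat\alpha_i,\qquad \hat h_i=(\hat C_i+\lambda)^{-1}\hat\eta_i .$$

Fix $m$ and $k<k'$. For each $l$ write $i=(k,l)$, $j=(k',l)$, $\hat t_l=s_j/s_i$, and define

$$\begin{aligned}\hat d_{l1}&=\hat t_l\,\hat\alpha_i\otimes\hat\eta_j,&\hat d_{l2}&=\hat t_l^{-1}\,\hat\eta_i\otimes\hat\alpha_j,\\ \hat w_{l1}&=\hat t_l\,\hat g_i\otimes\hat h_j,&\hat w_{l2}&=\hat t_l^{-1}\,\hat h_i\otimes\hat g_j.\end{aligned} \tag{3}$$

For $c,c'\in\{1,2\}$ set

$$\hat M_{cc'}=\sum_l\langle\hat w_{lc},\hat d_{lc'}\rangle,\qquad \hat S_c=\sum_l\langle\hat w_{lc},\hat K_{ij}\rangle,\qquad \begin{pmatrix}\hat\Delta_{kk'}\\ \hat\Delta_{k'k}\end{pmatrix}=\hat M^{-1}\hat S .$$

Collect these numbers in a matrix $\hat\Delta_m$ with zero diagonal. The *TABI estimate* is

$$\hat\Gamma_m=(I-\hat\Delta_m)\tilde\Gamma_m,\qquad m=1,\dots,r .$$

If the estimate is undefined or singular, we replace it by $I$. The scoring step requires only linear algebra with the Gaussian kernel and its derivatives at the data points.

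### 4.3. The population version

The next lemma shows that $g$ approximates the score and $h$ the identity function. It also covers the case where no score exists.

**Lemma 4.3.1.** *Let $u$ have mean zero, variance $v\in(0,\infty)$, Fisher information $J$ and kernel moments $C,\alpha,\eta$. Put $g=(C+\lambda)^{-1}\alpha$, $h=(C+\lambda)^{-1}\eta$, $Tf=\langle f,b(u)-\mathrm Eb(u)\rangle$ and*

$$J_\lambda=\langle g,\alpha\rangle,\qquad v_\lambda=\langle h,\eta\rangle,\qquad c_\lambda=\langle g,\eta\rangle=\langle h,\alpha\rangle .$$

*Then $\mathrm E(Tg)^2\le J_\lambda$, $\mathrm E(Th)^2\le v_\lambda$ and $c_\lambda^2\le J_\lambda v_\lambda$. As $\lambda\downarrow0$:*

*(i) $Th\to u$ in $L^2$, $v_\lambda\to v$ and $J_\lambda\to J$;*

*(ii) if $J<\infty$, then $Tg\to\varphi(u)$ in $L^2$ and $c_\lambda\to1$;*

*(iii) if $J=\infty$, then $c_\lambda/\sqrt{J_\lambda}\to0$.*

*Proof.* The operator $T$ maps $\mathcal H$ into the space $L_0^2$ of centered square integrable functions of $u$. Its adjoint is $T^*\psi=\mathrm E\,\psi b(u)$, and $C=T^*T$. Hence

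$$J_\lambda=\mathrm E(Tg)^2+\lambda\|g\|^2, \tag{4}$$

and similarly for $v_\lambda$. The bound on $c_\lambda$ is the Cauchy–Schwarz inequality.

By uniqueness of Fourier transforms, $T^*$ is injective. So $T$ has dense range, and by the spectral theorem

$$T(C+\lambda)^{-1}T^*=TT^*(TT^*+\lambda)^{-1}$$

converges strongly to the identity. Since $\eta=T^*u$, we get $Th\to u$ and $v_\lambda=\mathrm E\,uTh\to v$.

If $J<\infty$, integration by parts gives $\alpha=T^*\varphi$. Hence $Tg\to\varphi$, $J_\lambda=\mathrm E\,\varphi Tg\to J$ and $c_\lambda=\mathrm E\,uTg\to1$.

Now let $J=\infty$. The function $J_\lambda$ increases as $\lambda\downarrow0$. Suppose it is bounded. By (4), $\lambda g\to0$, and $Tg$ has a weak limit point $\psi\in L_0^2$. From $T^*Tg=\alpha-\lambda g$ we obtain $T^*\psi=\alpha$. Separating even and odd parts in $t$, this says that

$$\mathrm E\,\psi e^{\mathrm itu}=\mathrm it\,\mathrm Ee^{\mathrm itu}$$

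for almost all $t$, and by continuity for all $t$. So the law $F$ of $u$ has the finite signed measure $-\psi F$ as its distributional derivative. Then $F$ has a density $f$, whose derivative $-\psi f$ is integrable. Thus $f$ is absolutely continuous and $J=\mathrm E\psi^2<\infty$, a contradiction. Hence $J_\lambda\to\infty$.

Finally, for fixed $f\in\mathcal H$, (4) gives

$$|\mathrm E(Tg)(Tf)|=|\langle\alpha-\lambda g,f\rangle|\le\big(\|\alpha\|+\sqrt{\lambda J_\lambda}\big)\|f\|=o(\sqrt{J_\lambda}).$$

The family $Tg/\sqrt{J_\lambda}$ is bounded in $L_0^2$ and $T$ has dense range, so this family converges weakly to zero. Pairing it with $u$ proves (iii). ∎

Put $\tau_i=\mathrm E|z_i|$ and $u_i=z_i/\tau_i$. From now on, quantities with subscript $i$ and no hat, such as $C_i,\alpha_i,g_i,T_i,J_{\lambda i}$, refer to $u_i$. The exceptions are $\varphi_i$, $J_i$ and $\sigma_i$, which still refer to $z_i$. Define $d_{lc}$, $w_{lc}$ and $M=M_\lambda$ as in Section 4.2, with these population quantities and with $t_l=\tau_j/\tau_i$.

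**Lemma 4.3.2.** *Let Assumptions 1 and 2 hold and let $\lambda\downarrow0$. Then $M_{11}\to a_{kk'}$ and $M_{22}\to a_{k'k}$. With $\Lambda=\mathrm{diag}(M_{11},M_{22})^{1/2}$, the matrix $\Lambda^{-1}M\Lambda^{-1}$ tends to a positive definite limit $R$. If $a_{kk'}$ and $a_{k'k}$ are finite, then $M\to V_{kk'}^{-1}$. Otherwise $R=I$.*

*Proof.* We have

$$M_{11}=\sum_lt_l^2J_{\lambda i}v_{\lambda j},\qquad M_{22}=\sum_lt_l^{-2}v_{\lambda i}J_{\lambda j},\qquad M_{12}=M_{21}=\sum_lc_{\lambda i}c_{\lambda j}.$$

Since $J_{\lambda i}\to\tau_i^2J_i$ and $v_{\lambda j}\to\sigma_j^2/\tau_j^2$, the diagonal elements have the stated limits. If both limits are finite, then $M_{12}\to\rho_m$ by Lemma 4.3.1(ii).

Otherwise $M_{11}M_{22}\to\infty$, and we consider the terms of $M_{12}$ one at a time. If $J_i$ and $J_j$ are finite, the term is bounded. If one of them is infinite, then

$$\frac{|c_{\lambda i}c_{\lambda j}|}{\sqrt{M_{11}M_{22}}}\le\frac{|c_{\lambda i}|}{\sqrt{J_{\lambda i}v_{\lambda i}}}\cdot\frac{|c_{\lambda j}|}{\sqrt{J_{\lambda j}v_{\lambda j}}}\to0,$$

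because both factors are at most one and one of them tends to zero by Lemma 4.3.1(iii). ∎

## 5. Limiting distributions

### 5.1. Equivariance

The minimizer of $Q_n$ need not be unique, so we state equivariance for the set of solutions. No model is assumed here.

**Theorem 5.1.1.** *Let $\hat\Gamma$ be a solution of the two steps in Sections 4.1 and 4.2.*

*(i) For any $P_m\in\mathcal C$, the tuple $(P_m\hat\Gamma_m)$ is also a solution.*

*(ii) If each observation $X$ is replaced by $X\odot_1A_1\cdots\odot_rA_r+B$, with all $A_m$ nonsingular, then $(\hat\Gamma_mA_m^{-1})$ is a solution for the new sample.*

*Proof.* The tuple $(\Gamma_mA_m^{-1})$ produces the same $\tilde x$ from the new sample as $\Gamma$ does from the old one. Both steps use the data only through $\tilde x$, which proves (ii).

For (i), permutations only relabel the components. Multiplying the rows of $\tilde\Gamma_m$ by positive numbers $\pi_k$ leaves $y$ unchanged. It multiplies the ratios $\hat t_l$ of mode $m$ by $\pi_{k'}/\pi_k$ and does not affect those of other modes. Hence $\hat\Delta_{kk'}$ is multiplied by $\pi_k/\pi_{k'}$.

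For signs, note that $b(-s)=Wb(s)$, where $Wf(t)=f(-t)$ is unitary. Changing the sign of $y_i$ applies $-W$ to each of $\hat\alpha_i,\hat\eta_i,\hat g_i,\hat h_i$, and applies $W$ to the corresponding side of $\hat K_{ij}$. Thus $\hat M$ is unchanged, and the $l$th term of $\hat S$ changes sign once for each of $y_i,y_j$ that does.

In all cases $\hat\Delta_m$ becomes $P_m\hat\Delta_mP_m^{-1}$, so $\hat\Gamma_m$ becomes $P_m\hat\Gamma_m$. ∎

### 5.2. Limiting distribution of the TABI estimate

**Theorem 5.2.1.** *Let Assumptions 1 and 2 hold, and let $\lambda=\lambda_n\to0$ with $n\lambda_n^6\to\infty$, for example $\lambda_n=n^{-1/7}$. Let $\mu$ and the nonsingular $\Omega_1,\dots,\Omega_r$ be arbitrary, possibly depending on $n$. Then, for every measurable choice of the TABI estimate, every mode and all $k<k'$,*

$$\sqrt n\begin{pmatrix}\hat\gamma_{kk'}\\ \hat\gamma_{k'k}\end{pmatrix}=-V_{kk'}\,\sqrt n\,\mathbb E_n\begin{pmatrix}\xi_{kk'}\\ \xi_{k'k}\end{pmatrix}+o_P(1). \tag{5}$$

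**Corollary 5.2.1.** *The off-diagonal elements of all $r$ gains, multiplied by $\sqrt n$, converge jointly in law to $\mathcal N(0,V)$. In particular,*

$$ASV(\hat\gamma_{kk'})=\frac1{a_{kk'}-\rho_m^2/a_{k'k}},$$

*which equals (2) when all $\sigma_i=1$. If face $k$ contains a component with infinite Fisher information, then $\hat\gamma_{kk'}=o_P(n^{-1/2})$ for all $k'\neq k$.*

The corollary follows from (5), the covariances in Section 3.2 and the central limit theorem. By Theorem 5.1.1, it suffices to prove the theorem for $\mu=0$ and $\Omega_m=I$, which we assume for the rest of this subsection. We need two lemmas. Write

$$b_i(s)=b(s)-\mathrm Eb(u_i),\qquad K^\circ_{ij}=\mathbb E_n\,b_i(u_i)\otimes b_j(u_j).$$

For $i\ne j$ we have $K^\circ_{ij}=O_P(n^{-1/2})$.

**Lemma 5.2.1.** *Let $\Gamma_m=I+\Delta_m$, where the $\Delta_m$ are random with zero diagonal and $\delta=\max_m\|\Delta_m\|=o_P(1)$. Put $\varepsilon=\delta+n^{-1/2}$ and compute the sample quantities at $\Gamma$. Then $s_i-\tau_i$, $\hat C_i-C_i$, $\hat\alpha_i-\alpha_i$ and $\hat\eta_i-\eta_i$ are $O_P(\varepsilon)$. For $i\neq j$,*

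$$\hat K_{ij}=K_{ij}^\circ+(\Gamma_\otimes)_{ij}\frac{\tau_j}{\tau_i}\,\alpha_i\otimes\eta_j+(\Gamma_\otimes)_{ji}\frac{\tau_i}{\tau_j}\,\eta_i\otimes\alpha_j+O_P(\varepsilon^2).$$

*In particular, for $i=(k,l)$ and $j=(k',l)$ in mode $m$,*

$$\hat K_{ij}=K^\circ_{ij}+\Delta_{kk'}d_{l1}+\Delta_{k'k}d_{l2}+O_P(\varepsilon^2). \tag{6}$$

*Proof.* We have $\mathbb E_n\|\tilde x-z\|=O_P(\varepsilon)$ and $\mathbb E_n|z_i|-\tau_i=O_P(n^{-1/2})$, so $s_i-\tau_i=O_P(\varepsilon)$. Consequently $y=u+Fu+f$, where

$$F=\mathrm{diag}(s)^{-1}\Gamma_\otimes\mathrm{diag}(\tau)-I,\qquad f=-\mathrm{diag}(s)^{-1}\Gamma_\otimes\mathbb E_nz$$

are both $O_P(\varepsilon)$. Moreover $F_{ij}=(\Gamma_\otimes)_{ij}\tau_j/\tau_i+O_P(\varepsilon^2)$ for $i\ne j$, and $\mathbb E_n\|y-u\|^2=O_P(\varepsilon^2)$.

The maps $b$, $b'$ and $b\otimes b$ are Lipschitz, and $\|y_ib(y_i)-u_ib(u_i)\|\le|y_i-u_i|(1+|u_i|)$. This gives the bounds on the kernel moments, and also $\mathbb E_nb_i(y_i)=O_P(\varepsilon)$. Hence

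$$\hat K_{ij}=\mathbb E_n\,b_i(y_i)\otimes b_j(y_j)+O_P(\varepsilon^2).$$

The map $(s,s')\mapsto b_i(s)\otimes b_j(s')$ has bounded second derivatives, so Taylor's formula gives

$$\hat K_{ij}=K_{ij}^\circ+\mathbb E_n(Fu+f)_i\,b'(u_i)\otimes b_j(u_j)+\mathbb E_n(Fu+f)_j\,b_i(u_i)\otimes b'(u_j)+O_P(\varepsilon^2).$$

The variables $u_q\,b'(u_i)\otimes b_j(u_j)$ have finite second moments. Their expectation is $\alpha_i\otimes\eta_j$ if $q=j$, and zero otherwise. The variable $b'(u_i)\otimes b_j(u_j)$ also has expectation zero. So the second term equals $F_{ij}\,\alpha_i\otimes\eta_j+O_P(\varepsilon n^{-1/2})$, and the third is treated in the same way.

For (6), note that $(\Gamma_\otimes)_{ij}=\Delta_{kk'}$, because the other factors have unit diagonals. ∎

**Lemma 5.2.2.** *With probability tending to one, the rows of the initial estimate can be permuted and rescaled so that $\tilde\Gamma_m=I+\Delta_m$, where $\Delta_m=O_P(n^{-1/2})$ has zero diagonal.*

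*Proof.* Restrict $\Gamma$ to tuples with unit rows, so that the rows of $\Gamma_\otimes$ are unit vectors. The function $c\mapsto\mathrm E|c^\top z|$ is bounded away from zero on the unit sphere. The averages

$$\mathbb E_n|c^\top z|,\qquad \mathbb E_nb(c^\top z/s),\qquad \mathbb E_nb(c^\top z/s)\otimes b(c'^\top z/s')$$

are Lipschitz in unit vectors $c,c'$ and in $s,s'$ from a compact subset of $(0,\infty)$, with constants $O_P(1)$. They therefore converge uniformly in probability. Centering changes them by $o_P(1)$, uniformly.

Thus $Q_n$ converges uniformly in probability to its continuous population version $Q$. By Theorem 3.1.1, $Q$ vanishes exactly at tuples of signed permutation matrices. By compactness, $\tilde\Gamma$ approaches this finite set, so we may write $\tilde\Gamma_m=I+\Delta_m$ with $\delta=o_P(1)$.

Lemma 5.2.1 applied at the identity gives $Q_n(\tilde\Gamma)\le Q_n(I)=O_P(1/n)$. By (6), for all $m$, $k<k'$ and $l$,

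$$\Delta_{kk'}d_{l1}+\Delta_{k'k}d_{l2}=O_P(n^{-1/2})+O_P(\varepsilon^2).$$

The linear map $\theta\mapsto(\theta_1d_{l1}+\theta_2d_{l2})_l$ is injective. Indeed, a vector in its kernel satisfies $M_\lambda\theta=0$ for all $\lambda$, and $M_\lambda$ is invertible for small $\lambda$ by Lemma 4.3.2. Hence $\delta=O_P(n^{-1/2})+o_P(\delta)$, which gives the claim. ∎

*Proof of Theorem 5.2.1.* By Theorem 5.1.1(i), we may normalize $\tilde\Gamma$ as in Lemma 5.2.2. Then Lemma 5.2.1 applies with $\varepsilon=O_P(n^{-1/2})$. Fix $m$ and $k<k'$, and put $\theta=(\Delta_{kk'},\Delta_{k'k})^\top$ and $\hat\theta=\hat M^{-1}\hat S$.

The vectors $g_i,h_i,\hat g_i,\hat h_i$ have norms at most $1/\lambda$. Also

$$\|(\hat C_i+\lambda)^{-1}-(C_i+\lambda)^{-1}\|\le\lambda^{-2}\|\hat C_i-C_i\| .$$

It follows that

$$w_{lc}=O(\lambda^{-2}),\qquad \hat w_{lc}-w_{lc}=O_P(n^{-1/2}\lambda^{-3})=o_P(1),\qquad \hat d_{lc}-d_{lc}=O_P(n^{-1/2}).$$

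In particular $\hat M-M=o_P(1)$. Put $S^\circ_c=\sum_l\langle w_{lc},K^\circ_{ij}\rangle$. Using $\hat K_{ij}=O_P(n^{-1/2})$ and (6),

$$\hat S=S^\circ+M\theta+O_P(\lambda^{-2}/n)+o_P(n^{-1/2})=S^\circ+\hat M\theta+o_P(n^{-1/2}). \tag{7}$$

Now

$$S_1^\circ=\mathbb E_n\sum_lt_l\,(T_ig_i)(T_jh_j).$$

The terms for different $l$ are independent and centered. By Lemma 4.3.1, the variance of their sum is at most $M_{11}$. The same argument applies to $S_2^\circ$, so $\Lambda^{-1}\sqrt n\,S^\circ=O_P(1)$.

By Lemma 4.3.2, $\Lambda^{-1}$ is bounded and $\hat M=\Lambda\{R+o_P(1)\}\Lambda$. So $\hat M$ is invertible with probability tending to one, and (7) yields

$$\sqrt n(\theta-\hat\theta)=-\Lambda^{-1}R^{-1}\Lambda^{-1}\sqrt n\,S^\circ+o_P(1). \tag{8}$$

Suppose $a_{kk'}<\infty$. The score of $u_i$, evaluated at $u_i$, is $\tau_i\varphi_i(z_i)$. By Lemma 4.3.1 and independence,

$$\sum_lt_l(T_ig_i)(T_jh_j)\to\sum_l\frac{\tau_j}{\tau_i}\,\tau_i\varphi_i(z_i)\,\frac{z_j}{\tau_j}=\xi_{kk'}\quad\text{in }L^2 .$$

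Both sides are centered, so $\sqrt n\,S_1^\circ=\sqrt n\,\mathbb E_n\xi_{kk'}+o_P(1)$. The same holds for the second coordinate when $a_{k'k}<\infty$.

If both $a_{kk'}$ and $a_{k'k}$ are finite, then $\Lambda^{-1}R^{-1}\Lambda^{-1}\to V_{kk'}$. Otherwise $R=I$, and the $c$th coordinate of (8) is $-\sqrt n\,S_c^\circ/M_{cc}+o_P(1)$. This is $o_P(1)$ when $M_{cc}\to\infty$. In every case, (8) equals the right-hand side of (5).

In particular $\hat\Delta_m=O_P(n^{-1/2})$. Therefore

$$\hat\Gamma_m=(I-\hat\Delta_m)(I+\Delta_m)=I+\Delta_m-\hat\Delta_m+O_P(1/n).$$

The diagonal is $1+O_P(1/n)$, so $N(\hat\Gamma_m)$ has the same expansion, and (5) follows. ∎

**Remark 5.2.1.** The proof uses the initial estimate only through Lemma 5.2.2. The scoring step therefore turns any root-$n$ consistent estimate into one satisfying (5). For example, one may start from TJADE when its assumptions hold.

### 5.3. The efficiency bound

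Fix $\mu$, $\Omega$ and the law of $z$, satisfying Assumptions 1 and 2. Let $\theta$ have one coordinate $\theta_{m,kk'}$ for each triple with $a_{kk'}<\infty$. Let $E^{kk'}$ be the matrix with a single one in position $(k,k')$. Define, with the factors in any fixed order,

$$A_m(\theta)=\prod_{k\ne k':\ a_{kk'}<\infty}\big(I+\theta_{m,kk'}E^{kk'}\big),\qquad \Omega_m(\theta)=\Omega_mA_m(\theta)^{-1}.$$

Let $\mathbb P_\theta$ be the law of $X$ with mixing matrices $\Omega_m(\theta)$. Only the mixing varies in this submodel, so it lies inside the model of [1] whenever $\mathbb P_0$ does.

For an estimator $\Gamma^*$ with nonsingular values, let $e_n(\theta)$ be $\sqrt n$ times the vector of off-diagonal elements of the matrices $N\{\Gamma_m^*\Omega_m(\theta)\}$. Call $\Gamma^*$ *regular* if, under $\mathbb P_{h/\sqrt n}$, the vector $e_n(h/\sqrt n)$ has a limit law $L$ that does not depend on $h$. Every affine equivariant estimator with a limit law is regular. TABI is regular by Theorem 5.2.1.

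**Theorem 5.3.1.** *(i) The limit law of any regular estimator is the convolution of $\mathcal N(0,V)$ with some probability measure.*

*(ii) Every estimator satisfies*

$$\lim_{c\to\infty}\ \sup_{H\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\ \mathrm E_{h/\sqrt n}\min\{\|e_n(h/\sqrt n)\|^2,c\}\ge\mathrm{tr}\,V .$$

*TABI has limit law $\mathcal N(0,V)$ and attains equality in (ii).*

*Proof.* If $\theta$ has no coordinates, then $V=0$ and there is nothing to prove. Otherwise we first show that the submodel is differentiable in quadratic mean at zero.

If $J_i<\infty$, let $\nu_i$ be Lebesgue measure and $f_i$ the density of $z_i$. If $J_i=\infty$, let $\nu_i$ be the law of $z_i$ and $f_i=1$. Put $\nu=\bigotimes_i\nu_i$ and $f=\prod_if_i$.

The matrix $A(\theta)_\otimes$ is a product of shears $w\mapsto w+\vartheta w_je_i$, one for each triple $(m,k,k')$ and each $l$. Here $i=(k,l)$, $j=(k',l)$, $\vartheta=\theta_{m,kk'}$, $e_i$ is the $i$th unit vector, and $J_i<\infty$. Each shear preserves $\nu$. Hence $\Omega_\otimes^{-1}(x-\mathrm{vec}\,\mu)$ has the $\nu$-density $f\{A(\theta)_\otimes w\}$ under $\mathbb P_\theta$.

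Composition with a shear defines a strongly continuous unitary group $U(\vartheta)$ on $L^2(\nu)$. The squared distance between $\{U(\vartheta)\sqrt f-\sqrt f\}/\vartheta$ and $-\frac12\varphi_i(w_i)w_j\sqrt f$ equals

$$\mathrm E\int\left\{\frac{\sqrt{f_i}(s+\vartheta z_j)-\sqrt{f_i}(s)}{\vartheta}-z_j(\sqrt{f_i})'(s)\right\}^2ds .$$

The inner integral tends to zero as $\vartheta\to0$ and is at most $J_iz_j^2$. So the expectation tends to zero. For a product of such groups, write

$$U_1\cdots U_d\sqrt f-\sqrt f=\sum_{q=1}^dU_1\cdots U_{q-1}\big(U_q\sqrt f-\sqrt f\big).$$

Strong continuity now gives, in $L^2(\nu)$,

$$\sqrt{f\circ A(\theta)_\otimes}=\sqrt f-\tfrac12\sum\theta_{m,kk'}\,\xi_{kk'}\sqrt f+o(\|\theta\|).$$

This is differentiability in quadratic mean, with scores $-\xi_{kk'}$. By Section 3.2, the information matrix is nonsingular. Its inverse, padded with zeros at the omitted coordinates, is $V$.

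Next, pad $h$ and $\theta$ with zeros in the same way. We have $A_m(h/\sqrt n)=I+H_m/\sqrt n+O(1/n)$, where $H_m$ has zero diagonal and off-diagonal elements $h_{m,kk'}$. Using $N(PA)=N(A)$ and the form of $N$ near $I$, we get

$$e_n(h/\sqrt n)=e_n(0)-h+O(n^{-1/2}), \tag{9}$$

uniformly on any event on which $e_n(h/\sqrt n)$ or $e_n(0)$ is bounded by a constant.

Regard $e_n(0)/\sqrt n$ as an estimator of the padded $\theta$. By (9), it is regular in the usual sense, with limit $L$, whenever $\Gamma^*$ is. Also by (9), its truncated squared loss differs from the one in (ii) by $o(1)$, uniformly.

We now apply the convolution and local asymptotic minimax theorems [20, Theorems 8.8 and 8.11]. They apply to a model that is differentiable in quadratic mean with nonsingular information. The first states that every regular limit law has the normal law with the inverse information as a convolution factor. The second states that the local minimax risk under a bowl-shaped loss is at least the risk of that normal law. These give (i) and, on letting $c\to\infty$, (ii). The claim about TABI follows from Theorem 5.2.1, which allows the mixing to depend on $n$. ∎

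### 5.4. Comparing the limiting efficiencies

**Corollary 5.4.1.** *Assume the conditions of [1] for TFOBI, or those of [2] for TJADE, but allow arbitrary mixing. Then the off-diagonal elements of the gains of that method have a limiting normal law with covariance matrix $V^*$, and $V^*-V$ is positive semidefinite.*

*Proof.* Let $\hat\zeta$ be the vector of sample moments of $z$ up to order four, with mean $\zeta$. Under $\mathbb P_\theta$, the vector of off-diagonal elements is a function $\Phi(\theta,\hat\zeta)$. Fisher consistency gives $\Phi(\theta,\zeta)=0$ for all $\theta$.

The function $\Phi$ is continuously differentiable near $(0,\zeta)$. For TFOBI this holds because the relevant eigenvalues are simple. For TJADE, let $\bar\kappa_k$ be the mean excess kurtosis of face $k$. By [2, Theorem 1], rotating the population solution by $e^B$, with $B$ skew-symmetric, makes the sum of squared off-diagonal elements a positive multiple of

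$$\sum_{k<k'}(\bar\kappa_k^2+\bar\kappa_{k'}^2)B_{kk'}^2+O(\|B\|^3).$$

So the minimum, which is unique up to signed permutations, is nondegenerate. The implicit function theorem then applies.

It follows that

$$\sqrt n\,\Phi(h/\sqrt n,\hat\zeta)=\partial_\zeta\Phi(0,\zeta)\sqrt n(\hat\zeta-\zeta)+o_P(1).$$

This has a normal limit that does not depend on $h$. Apply Theorem 5.3.1(i). ∎

In particular, TABI minimizes the sum of the off-diagonal limiting variances, which is the performance measure used in [1, Section 6.4].

The difference can be arbitrarily large. Let $Z$ be a $2\times q$ matrix whose first row is standardized Laplace and whose second row is standard normal, and let the mixing be trivial. The Fisher informations are $2$ and $1$, the fourth moments $6$ and $3$, and the sixth moments $90$ and $15$. For the left unmixing matrix, the formula of [1, Corollary 6.3.1], the expansion of [2, Theorem 2] and (2) give the following values.

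| | TFOBI | TJADE | TABI |
|---|---|---|---|
| $ASV(\hat\gamma_{12})$ | $\dfrac{53+7q}{9q}$ | $\dfrac{49+5q}{9q}$ | $\dfrac1q$ |

The first two variances stay bounded away from zero as columns are added, while the third is proportional to $1/q$. Moreover, the column means of the kurtoses are tied, so TFOBI cannot recover the right unmixing matrix at all.

In the first simulation setting of [1], every row of $Z$ contains a uniform, triangular or exponential component. These have infinite Fisher information, so the left TABI estimate has off-diagonal error $o_P(n^{-1/2})$.

### 5.5. Estimating the scales

When all $\sigma_i=1$, the relative scales of the rows of $\Omega_m^{-1}$ are also identified, and the theorem of [1] covers them. We estimate them as follows.

Let $\hat\ell_i$ and $\hat\beta_i$ be the logarithm of the sample variance and the sample kurtosis of the $i$th component of $\hat\Gamma_\otimes x$. Fit the additive model $\hat\ell_i\approx\sum_mc_{m,i_m}$ by least squares, using either equal weights or the weights $1/(\hat\beta_i-1)$. Multiply row $k$ of $\hat\Gamma_m$ by $\exp(-c_{m,k}/2)$, and call the result $\hat\Gamma^s_m$. The gains are unchanged.

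A prior rescaling of the rows of $\hat\Gamma_m$ adds an additive array to $\hat\ell$, which the fit removes. So by Theorem 5.1.1, $\hat\Gamma_m^s$ is affine equivariant up to a signed permutation and one scalar factor. This is the equivalence used in [3, Definition 1], and in this sense the conjecture as stated in [3] is false. The scalar factor cannot be avoided, since $(A_1,A_2)=(cI,c^{-1}I)$ leaves the data unchanged.

**Theorem 5.5.1.** *In addition to the conditions of Theorem 5.2.1, let $\sigma_i=1$ and $\beta_i=\mathrm Ez_i^4<\infty$. For the second choice of weights, assume $\beta_i>1$. Let $\Pi$ be the least squares projection onto additive arrays with the limiting weights. After signed permutations, the diagonal $\hat\gamma^s$ of $\hat\Gamma^s_\otimes\Omega_\otimes$ satisfies*

$$\sqrt n(\hat\gamma^s-1)=-\tfrac12\,\Pi\,\sqrt n\,\mathbb E_n(z_i^2-1)_i+o_P(1).$$

*With equal weights, ratios of diagonal elements within a mode have the same limit law as for TFOBI under trivial mixing. With the weights $1/(\hat\beta_i-1)$, the limiting covariance matrix is no larger.*

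*Proof.* Take $\Omega_m=I$ and normalize $\hat\Gamma_m$ to have unit diagonal. The off-diagonal elements of $\hat\Gamma_\otimes$ and of the sample covariance matrix of $z$ are all $O_P(n^{-1/2})$. Hence $\hat\ell_i=\mathbb E_n(z_i^2-1)+O_P(1/n)$.

Also $\hat\beta_i\to_P\beta_i$, so the fitted projection $\hat\Pi$ tends to $\Pi$ in probability. The expansion follows from $\hat\gamma^s_i=\exp\{-(\hat\Pi\hat\ell)_i/2\}$.

With equal weights, $c_{m,k}-c_{m,k'}$ is the difference of the means of $\hat\ell$ over faces $k$ and $k'$. This reproduces the diagonal expansion in [1, Theorem 6.3.1]. The last claim is the Gauss–Markov theorem, since the variables $z_i^2-1$ are uncorrelated with variances $\beta_i-1$. ∎

## 6. Concluding remarks

For fixed dimensions and finite variances, Theorems 3.1.1, 5.2.1 and 5.3.1 settle the first-order theory of estimating the unmixing matrices up to row scaling. Whenever the matrices are identifiable, one affine equivariant estimator attains the information bound, with a tuning sequence that does not depend on the distribution.

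The results are asymptotic and pointwise in the law of $Z$, and we report no simulations. The initial step is a nonconvex minimization for which we give no complexity guarantee, although Remark 5.2.1 allows cheaper starting values. For the scales we prove only that the estimate is at least as good as TFOBI. The choice of $\lambda$ in finite samples, and the behavior when the dimensions grow with $n$, remain open.
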